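\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\vet}{{\operatorname{v\acute{e}t}}}
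\newcommand{\colim}{\varinjlim}
\newcommand{\stacks}[1]{\cite[Tag #1]{Stacks}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{lemma}

\begin{document}

\title{A direct computation of tame cohomology by admissible blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of Merici, R\"ulling
and Saito which expresses the tame cohomology of a pair $(X,\tX)$ through the
\'etale cohomology of its admissible blow-ups. Locally on the blow-ups, a tame
covering is refined by a Galois covering of invertible degree. The theorem
follows from this by a trace argument and compactness.
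\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Let $X\hookrightarrow\tX$ be an open immersion of quasi-compact quasi-separated
(qcqs) schemes. Building on \cite{Hub21} and \cite{HS21}, Merici, R\"ulling and
Saito \cite{MRS} attach to it a tame site $(X,\tX)_t$, whose definition is
recalled in Section \ref{sec:site}. Differential forms and de Rham--Witt forms
with logarithmic poles define sheaves on this site. The study of their
cohomology in \cite{MRS}, and the construction of lattices in coherent
cohomology in \cite{MRS2}, rest on the following result. The purpose of this
note is to simplify its proof.

\begin{theorem}[{\cite[Theorems 1 and 7.2]{MRS}}]\label{thm:main}
Let $F$ be an abelian sheaf on $(X,\tX)_t$. Assume:
\begin{enumerate}[label=\textup{(p)}]
\item\label{p} for all objects $(V,\tV)$ and all $x\in\tV$, the Zariski sheaf
$\tV'\mapsto F(V\cap\tV',\tV')$ on $\tV$ has a $\Z_{(p_x)}$-module as its stalk
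at $x$. Here $p_x$ is the exponential characteristic of $k(x)$, and
$\Z_{(1)}=\Q$.
\end{enumerate}
Then for every object $\cU=(U,\tU)$, and in particular for $\cU=(X,\tX)$, there
are natural equivalences
\[
\colim_{(U,W)\to\cU}R\Gamma(W_\et,j^W_*F)\;\simeq\;R\Gamma(\cU_t,F)
\;\simeq\;R\Gamma(\cU_\vet,\nu_*F).
\]
The colimit may be taken either over all admissible blow-ups of $\cU$ or over
all its integrally closed quasi-modifications. The sheaf $j^W_*F$ is
$\tN\mapsto F(U\times_W\tN,\tN)$, and $\nu_*F$ is $F$ regarded as a v-\'etale
sheaf.
\end{theorem}

The proof in \cite[\S\S1--7]{MRS} has two stages. The first compares the
blow-ups with the v-\'etale site, using Raynaud--Gruson flattening and an
approximation of quasi-modifications by proper morphisms. The second compares
the v-\'etale and tame sites. It requires acyclic pro-coverings, a
classification of the points of both topoi, Deligne's completeness theorem, and
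a comparison with \v{C}ech cohomology, based on a tame version of Artin's
theorem on joins of henselian rings \cite{Art71}. The closest earlier result is
H\"ubner's, for $p$-torsion sheaves on discretely ringed adic spaces
(\cite[Proposition 8.5]{Hub21} and \cite[Corollary 5.7]{Hub25}). It goes
through the strongly \'etale site and a further site attached to the
Riemann--Zariski points.
\medbreak

Our proof uses none of these results and no intermediate site. We work directly
with the inverse system of blow-ups, and we treat one cohomology class at a
time. By compactness, it is enough to kill a tame class of positive degree near
a geometric point of this system. The class vanishes on some tame covering. Near
the point, this covering is refined by a Galois covering whose degree $n$ is
invertible. The trace shows that $n$ kills the class, and \ref{p} lets us divide
by $n$. Thus the cohomology of a pro-object never has to be computed, and this
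is why the \v{C}ech comparison disappears. The statement about the v-\'etale
site becomes a formal consequence.

The underlying reason for the theorem is the same as in \cite{Hub21} and
\cite{MRS}: tame inertia groups have order prime to the residue characteristic.
The local algebra that we need is also known in substance; we prove it and
indicate its sources where it occurs. What is new is the short passage from this
algebra to the theorem.
\medbreak

The note is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:site} recalls the site and gives the trace argument.
\item Section \ref{sec:towers} contains the compactness argument.
\item Section \ref{sec:local} refines tame coverings by Galois coverings.
\item Section \ref{sec:proof} deduces Theorem \ref{thm:main}.
\end{enumerate}

\section{Tame coverings and traces}\label{sec:site}

We begin with the definitions of \cite[\S2]{MRS} and the valuation theory behind
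them. A universe is fixed throughout.

\begin{para}\label{para:val}
For a valued field $(K,v)$, write $\cO_v$ for its valuation ring and $K^{sh}$
for its strict henselization. A finite separable extension $(L,w)/(K,v)$ is
\emph{tame} if $[L^{sh}:K^{sh}]$ is invertible in $\cO_v$. Since
$L^{sh}=LK^{sh}$, this holds for every Galois extension of degree invertible in
$\cO_v$. We use three standard facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The strict henselization of a valuation ring is a valuation ring
with the same value group \stacks{0ASK}.
\item\label{V2} If $\cO_v$ is strictly henselian, then $v$ extends uniquely to
every algebraic extension, and every tame extension of $K$ is Galois
\cite[\S6.2, Corollary 6.2.14]{GR03}.
\item\label{V3} If $(L_0,w_0)/(K_0,v_0)$ is tame and $(K,v)/(K_0,v_0)$ is
separable algebraic, then some compositum $L=KL_0$ has a valuation $w$ extending
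$v$ and $w_0$ for which $L/K$ is tame.
\end{enumerate}
To obtain \ref{V3}, extend $v$ to a separable closure of $K$. The extensions of
$v_0$ to this field are conjugate, so $(L_0,w_0)$ embeds in it over $K_0$. By
\ref{V2} the extension $L_0^{sh}/K_0^{sh}$ is Galois, so its degree is divisible
by $[L^{sh}:K^{sh}]$.
\end{para}

\begin{para}\label{para:site}
A quasi-compact morphism is \emph{ift} if it is locally given by ring maps
$D\to C$ with $C$ integral over a finitely generated $D$-subalgebra. The objects
of $(X,\tX)_t$ are the open immersions of qcqs schemes $\cU=(U,\tU)$ over
$(X,\tX)$ with $U\to X$ \'etale and $\tU\to\tX$ ift. Morphisms are compatible
pairs of maps over $(X,\tX)$; their two components are again \'etale and ift,
respectively. Fiber products are formed componentwise.

A point of $\Spa(\cU)$ is a triple $(x,v,\epsilon)$, where $x\in U$, $v$ is a
valuation on $k(x)$, and $\epsilon\colon\Spec\cO_v\to\tU$ extends
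$\Spec k(x)\to U$. A family $\{\cV_i\to\cU\}$ is a \emph{tame covering} if each
$(x,v,\epsilon)$ lifts to a point $(y,w,\epsilon')$ of some $\Spa(\cV_i)$ with
$(k(y),w)/(k(x),v)$ tame. Tame coverings are stable under composition and, by
\ref{V3}, under base change. So they form a pretopology, which defines the tame
topology. In particular, a tame cohomology class of positive degree vanishes on
some tame covering.

A morphism $(U,W)\to(U,\tU)$ which is the identity on $U$ is a
\emph{quasi-modification} if $W\to\tU$ is separated and universally closed. It
is \emph{integrally closed} if moreover $W$ is its own normalization in $U$. It
is an \emph{admissible blow-up} if $W$ is the blow-up of $\tU$ in a finite type
ideal whose zero locus does not meet $U$.
\end{para}

\begin{para}\label{para:j}
We form \'etale sites with qcqs objects, which does not change the topoi. For an
object $(U,W)$, the functor $\tN\mapsto(U\times_W\tN,\tN)$ on $W_\et$ preserves
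finite limits. The images of \'etale coverings are called \emph{strict \'etale
coverings}. They are tame, because an \'etale covering of $\Spec\cO_v^{sh}$ has
a section. We get a morphism of sites $j^W\colon(U,W)_t\to W_\et$. Hence
$G\mapsto j^W_*G$ is left exact and takes injective abelian sheaves on
$(X,\tX)_t$ to injective sheaves on $W_\et$.

Strict \'etale coverings and quasi-modifications generate the \emph{v-\'etale}
topology. By the valuative criterion, quasi-modifications are tame coverings, so
the identity functor gives a morphism of sites
$\nu\colon(X,\tX)_t\to(X,\tX)_\vet$.
\end{para}

\begin{defn}
Let $\Gamma$ be a finite group acting on an object $\cY=(Y,\tY)$ over
$\cU=(U,\tU)$. We call $\cY\to\cU$ a \emph{Galois covering} with group $\Gamma$
if $Y\to U$ is a $\Gamma$-torsor, $\tY\to\tU$ is separated and universally
closed, and $|\Gamma|$ is invertible on $\tU$.
\end{defn}

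A quasi-modification is a Galois covering with trivial group. For that case,
part (1) below and its proof are in \cite[Lemma 2.7]{MRS}.

\begin{lemma}\label{lem:trace}
Let $\cY\to\cU$ be a Galois covering with group $\Gamma$, and let $F$ be an
abelian sheaf on $(X,\tX)_t$.
\begin{enumerate}
\item We have $F(\cU)=F(\cY)^\Gamma$.
\item If $F$ satisfies \ref{p}, then $H^q(\cU_t,F)\to H^q(\cY_t,F)$ is injective
for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $n=|\Gamma|$. Given $(x,v,\epsilon)\in\Spa(\cU)$, choose $y\in Y$ over
$x$ and an extension $w$ of $v$ to $k(y)$. The extension $k(y)/k(x)$ is Galois
of degree dividing $n$, hence tame. The valuative criterion for universally
closed maps \stacks{01KF} provides $\epsilon'$. So $\cY\to\cU$ is a tame
covering. The graphs $(1,\sigma)\colon\cY\to\cY\times_\cU\cY$, for
$\sigma\in\Gamma$, also form a tame covering: they decompose $Y\times_UY$ into
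copies of $Y$, and their second components are closed immersions. Therefore
$F(\cU)$ is the equalizer of
\[
F(\cY)\rightrightarrows F(\cY\times_\cU\cY)\hookrightarrow
\prod_{\sigma\in\Gamma}F(\cY),
\]
which is $F(\cY)^\Gamma$.

(2) Let $F\to I^\bullet$ be an injective resolution. By (1),
$\sum_\sigma\sigma^*$ is a map of complexes $I^\bullet(\cY)\to I^\bullet(\cU)$,
and on $I^\bullet(\cU)$ it is multiplication by $n$. So $n$ kills the kernel in
question. For any $\cV=(V,\tV)$ over $\cU$, the integer $n$ is invertible on
$\tV$. It thus acts bijectively on all stalks of the Zariski sheaf in \ref{p},
and hence on $F(\cV)$. So $n$ is an automorphism of $F|_{\cU}$, and therefore of
$H^q(\cU_t,F)$.
\end{proof}

\section{Towers of models}\label{sec:towers}

In this section we show that the vanishing of a colimit of \'etale cohomology
groups can be tested on stalks. We fix an object $\cU=(U,\tU)$.

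\begin{para}
A \emph{model} of $\cU$ is a quasi-modification $(U,W)\to\cU$ with $U$
schematically dense in $W$; we denote it by $W$. By separatedness, there is at
most one $\cU$-morphism from a model to a given quasi-modification. If there is
one, the former \emph{dominates} the latter. The preimage of $U$ under such a
morphism is $U$, since $U$ is both dense and closed in that preimage.

We need the following elementary properties of an open immersion $U\subset W$ of
qcqs schemes.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $W\setminus U$ is the zero locus of a finite type ideal
\stacks{01PH}.
\item\label{B2} A composite of admissible blow-ups is an admissible blow-up
\stacks{080L}.
\item\label{B3} For $N\subset W$ open and quasi-compact, an admissible blow-up
of $(U\cap N,N)$ extends to one of $(U,W)$ \stacks{080M}.
\end{enumerate}
\end{para}

The next definition lets us treat both colimits of Theorem \ref{thm:main} at
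once.

\begin{defn}
A \emph{tower} over $\cU$ is a nonempty collection $\fT$ of models such that any
two members are dominated by a third, and every admissible blow-up of a member
is dominated by a member. A \emph{geometric point} $\bar z$ of $\fT$ is a
compatible family of maps $\bar z_W\colon\Spec\Omega\to W$, $W\in\fT$, with
$\Omega$ a separably closed field. We write $z_W\in W$ for the image of
$\bar z_W$.
\end{defn}

\begin{example}\label{ex:towers}
(1) The admissible blow-ups of $\cU$ which are models form a tower, cofinal
among all admissible blow-ups. Indeed, let $\cI$ define $\tU\setminus U$ as in
\ref{B1}. The admissible blow-ups in two ideals $\cJ_1,\cJ_2$ are dominated by
the blow-up in $\cI\cJ_1\cJ_2$. This is a model, because in it $U$ is the
complement of an effective Cartier divisor. The remaining condition follows from
\ref{B2}.

(2) The integrally closed quasi-modifications of $\cU$ form a tower. To check
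the conditions, normalize in $U$ the scheme $\tU$, the product
$W_1\times_{\tU}W_2$ of two members, and an admissible blow-up of a member.
\end{example}

\begin{lemma}\label{lem:stalks}
Let $\fT$ be a tower. For $W\in\fT$, let $C_W$ be a complex of abelian sheaves
on $W_\et$ in degrees $\ge0$. Suppose given maps $\pi^{-1}C_W\to C_{W'}$ for all
$\pi\colon W'\to W$ in $\fT$, compatible with composition. If
$\colim_W(C_W)_{\bar z_W}$ is acyclic for every geometric point $\bar z$ of
$\fT$, then $\colim_WH^i(W_\et,C_W)=0$ for all $i$.
\end{lemma}

\begin{proof}
For $W_0\in\fT$ and $N\in(W_0)_\et$, put
\[
N_W=N\times_{W_0}W,\qquad h^i(N)=\colim_{W\to W_0}H^i((N_W)_\et,C_W).
\]
We show by induction on $i$ that $h^i(N)=0$ for all $(W_0,N)$. This is clear for
$i<0$. Let $c\in h^i(N)$. As we are free to replace $(W_0,N)$ by $(W,N_W)$, we
may assume that $c$ comes from a class on $N$. Let $c_W$ be the image of that
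class on $N_W$, and let $Z_W\subset N_W$ be the support of the induced section
of the cohomology sheaf $\cH^i(C_W)$.

The closed sets $Z_W$ form a cofiltered system of spectral spaces with
quasi-compact transition maps. If all were nonempty, their limit would contain a
point $(x_W)_W$, by \stacks{0A2W}. A separable closure of $\colim k(x_W)$ would
then give a geometric point of $\fT$ at which every $c_W$ has a nonzero germ,
contrary to the hypothesis. So we may assume $Z_{W_0}=\emptyset$.

Now $\cH^i(C_{W_0})$ is the sheafification of $H^i(-,C_{W_0})$. Hence $c_{W_0}$
vanishes on some \'etale covering $N'\to N$ with $N'$ affine. The colimit of the
spectral sequences of the coverings $N'_W\to N_W$ reads
\[
E_1^{a,b}=h^b\bigl(N'^{\,\times_N(a+1)}\bigr)\Longrightarrow h^{a+b}(N).
\]
By induction $E_1^{a,b}=0$ for $b<i$. So $h^i(N)\to h^i(N')$ is injective, and
$c=0$.
\end{proof}

\section{Local structure of tame coverings}\label{sec:local}

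In this section we fix a tower $\fT$ over $\cU$ and a geometric point $\bar z$
of $\fT$, and we refine tame coverings near $\bar z$.

\begin{para}\label{para:nbhd}
A \emph{neighborhood} of $\bar z$ consists of a member $W\in\fT$ and an affine
\'etale neighborhood $\tN\to W$ of $\bar z_W$. We regard it as the object
$(U\times_W\tN,\tN)$ of the tame site. With the pointed maps over the transition
maps of $\fT$ as morphisms, the neighborhoods form a cofiltered category.

By dominating the blow-up in an ideal as in \ref{B1}, we find $W_0\in\fT$ and an
affine open neighborhood of $z_{W_0}$ on which $U$ is the non-vanishing locus of
one function $t$. We restrict to the neighborhoods of $\bar z$ lying over this
one. They have the form
\[
\cN_\lambda=(\Spec A_\lambda,\Spec R_\lambda),\qquad
R_\lambda\subset A_\lambda=R_\lambda[1/t],
\]
where the inclusion holds by schematic density. Put
\[
O=\colim_W\cO_{W,z_W},\qquad R=\colim_\lambda R_\lambda,\qquad
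A=\colim_\lambda A_\lambda=R[1/t].
\]
Then $O$ is local and $R=O^{sh}$, as strict henselization commutes with filtered
colimits along local maps \cite[18.8.18]{EGA}. We have $O\subset R\subset A$; in
particular $t$ is not nilpotent in $O$.
\end{para}

The structure of $O$ is familiar from the theory of Riemann--Zariski spaces, see
\cite[2.18]{AS11} and \cite[\S2]{Tem11}. That $A$ is henselian is a case of
Gabber's observation \cite{Gab92} that the henselian property of a pair depends
only on the ideal. Compare also \cite[Proposition 5.2]{MRS}.

\begin{lemma}\label{lem:local}
The ring $A$ is henselian local, and $R$ is the preimage in $A$ of a strictly
henselian valuation ring $\cO_v$ of the residue field $K$ of $A$.
\end{lemma}

\begin{proof}
We first show, for $a,b\in O$:
\begin{equation}\label{eq:div}
\text{if $(a,b)$ contains a power of $t$, then $a\mid b$ or $b\mid a$.}
\end{equation}
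The elements $a,b$ and a relation $t^m=ca+db$ are defined on an affine open
neighborhood of some $z_W$. There the blow-up in $(a,b)$ is admissible. Extend
it to $W$ by \ref{B3} and dominate it by a member of $\fT$. This shows that
$(a,b)\subset O$ is principal. As $O$ is local, $a$ or $b$ generates it.

Let $\fp\subset O$ be the set of elements which divide no power of $t$. It
contains $0$, and \eqref{eq:div} shows that $(a,b)\subset\fp$ whenever
$a,b\in\fp$. Its complement is multiplicative and contains $t$. So $\fp$ is a
prime ideal. Applying \eqref{eq:div} to $(a,t)$ with $a\in\fp$ gives $\fp=t\fp$.
Applying it to $a,b\notin\fp$ shows that $O/\fp$ is a valuation ring. By the
definition of $\fp$, every nonzero element of $O/\fp$ divides a power of $t$.

Put $\fm=\fp R$. By \ref{V1}, $\cO_v:=R/\fm=(O/\fp)^{sh}$ is a valuation ring
with fraction field $K=\cO_v[1/t]$. Since $\fm=t\fm$, the set $\fm$ is also an
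ideal of $A$. We have $A/\fm=K$, and $R$ is the preimage of $\cO_v$. As
$1+\fm\subset R^\times$, the ring $A$ is local with maximal ideal $\fm$.

Finally, let $f\in A[T]$ and $a\in A$ satisfy $f(a)\in\fm$ and
$f'(a)\in A^\times$. With $c=f(a)/f'(a)\in\fm$, Taylor expansion gives
\[
f(a+cT)=f(a)\,g(T),\qquad g\in1+T+\fm[T]\subset R[T].
\]
Since $R$ is henselian, $g$ has a root $s\in R$ (Hensel's lemma does not require
$g$ to be monic, \stacks{04GG}). Then $a+cs$ is a root of $f$ congruent to $a$
modulo $\fm$. So $A$ is henselian.
\end{proof}

The following is a valuative form of Abhyankar's lemma; compare
\cite[Lemma 2.5.2]{KS13} and \cite[Remark 5.8]{MRS}. The ift condition is used
in the same way as in \cite[Lemma 1.3]{MRS}.

\begin{prop}\label{prop:refine}
Let $\{\cV_i\to\cN_0\}$ be a tame covering of a neighborhood of $\bar z$. Then
there are a morphism of neighborhoods $\cN_\lambda\to\cN_0$, a Galois covering
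$\cY\to\cN_\lambda$, and an $\cN_0$-morphism $\cY\to\cV_i$ for some $i$.
\end{prop}

\begin{proof}
We construct the covering over $K$, lift it to $A$, and descend it to some
$A_\lambda$.

The maps $A_0\to K$ and $R_0\to\cO_v$ of Lemma \ref{lem:local} define a point
$(x,v|_{k(x)},\epsilon)$ of $\Spa(\cN_0)$. The extension $K/k(x)$ is separable
algebraic, as $A$ is ind-\'etale over $A_0$. Choose a tame lift
$(y,w_0,\epsilon')$ of this point to some $\cV_i=(V,\tV)$. Replace $\tV$ by a
suitable affine open containing the image of $\epsilon'$, and $V$ by its
intersection with that open. As $\tV\to\Spec R_0$ is ift, we may thus assume
\[
\tV=\Spec C,\qquad C\text{ integral over }R_0[c_1,\dots,c_r],\qquad c_j\in C.
\]
By \ref{V3} and \ref{V2}, there is a Galois extension $(L,w)/(K,v)$ containing
$(k(y),w_0)$ whose group $\Gamma$ has order invertible in $\cO_v$, hence in $R$.
We obtain an $A_0$-morphism $\Spec L\to V$ for which $C\to L$ has image in
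$\cO_w$.
\medbreak

Over a henselian local ring, finite \'etale algebras correspond to those over
the residue field, and a map from the closed point to an \'etale scheme extends
uniquely to a section \cite[\S18.5]{EGA}. Hence $L/K$ lifts to a $\Gamma$-torsor
$\Spec B\to\Spec A$, with $B$ henselian local, and $\Spec L\to V$ lifts to an
$A_0$-morphism $g\colon\Spec B\to V$. Let $b_j=g^*c_j\in B$ and
\[
P_j=\prod_{\sigma\in\Gamma}(T-\sigma b_j)\in A[T].
\]
The image of $b_j$ in $L$ lies in $\cO_w$, which is $\Gamma$-stable by \ref{V2}.
So the image of $P_j$ in $K[T]$ has coefficients in $\cO_w\cap K=\cO_v$. By
Lemma \ref{lem:local}, this means $P_j\in R[T]$.
\medbreak

The torsor and the $A_0$-scheme $V$ are of finite presentation. By
\cite[\S8 and 17.7.8]{EGA}, for some $\cN_\lambda\to\cN_0$ the torsor and $g$
come from a $\Gamma$-torsor $\Spec B_\lambda\to\Spec A_\lambda$ and an
$A_0$-morphism $g_\lambda\colon\Spec B_\lambda\to V$. Passing to a smaller
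neighborhood, we may assume that $|\Gamma|\in R_\lambda^\times$ and that the $r$
polynomials $\prod_\sigma(T-\sigma g_\lambda^*c_j)$ lie in $R_\lambda[T]$.

Let $S$ be the integral closure of $R_\lambda$ in $B_\lambda$. It is
$\Gamma$-stable and $S[1/t]=B_\lambda$. So $\cY=(\Spec B_\lambda,\Spec S)$ is an
object of the site and a Galois covering of $\cN_\lambda$. The $R_0$-algebra map
$g_\lambda^*\colon C\to B_\lambda$ sends each $c_j$ into $S$, and therefore, by
integrality, all of $C$. Thus $g_\lambda$ extends to an $\cN_0$-morphism
$\cY\to(V,\tV)$.
\end{proof}

\section{Comparison with \'etale cohomology}\label{sec:proof}

We now combine the three preceding sections.

\begin{thm}\label{thm:tower}
Let $F$ be an abelian sheaf on $(X,\tX)_t$ satisfying \ref{p}, and let $\fT$ be
a tower over an object $\cU$. Then there is a natural equivalence
\[
\colim_{W\in\fT}R\Gamma(W_\et,j^W_*F)\xrightarrow{\ \simeq\ }R\Gamma(\cU_t,F).
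\]
\end{thm}

\begin{proof}
Let $F\to I^\bullet$ be an injective resolution. By \ref{para:j}, and by Lemma
\ref{lem:trace}(1) for the trivial group, we have
\[
R\Gamma(W_\et,j^W_*I^\bullet)\simeq I^\bullet(U,W)=I^\bullet(\cU)\simeq
R\Gamma(\cU_t,F),
\]
compatibly in $W$. The inclusions $j^W_*F\subset j^W_*I^\bullet$ therefore
define the map in the statement. Its cone is $\colim_WR\Gamma(W_\et,C_W)$, where
$C_W=j^W_*I^\bullet/j^W_*F$.

By Lemma \ref{lem:stalks}, it suffices to show that $\colim_W(C_W)_{\bar z_W}$
is acyclic for each geometric point $\bar z$. Its $H^0$ vanishes, because
$j^W_*$ is left exact. For $q>0$, its $H^q$ is
\[
\colim_\lambda H^q(I^\bullet(\cN_\lambda))=\colim_\lambda H^q((\cN_\lambda)_t,F),
\]
where $\cN_\lambda$ runs over the neighborhoods of $\bar z$. A class in
$H^q((\cN_0)_t,F)$ vanishes on a tame covering of $\cN_0$. By Proposition
\ref{prop:refine}, it vanishes on a Galois covering of some $\cN_\lambda$. By
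Lemma \ref{lem:trace}(2), it vanishes on $\cN_\lambda$. So the colimit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both forms of the first equivalence follow from Theorem \ref{thm:tower} and
Example \ref{ex:towers}. For the second, it suffices to show that $R^q\nu_*F=0$
for $q>0$. This sheaf is the v-\'etale sheafification of
$\cV\mapsto H^q(\cV_t,F)$. By the first equivalence, any class in $H^q(\cV_t,F)$
comes from $H^q(W_\et,j^W_*F)$ for an admissible blow-up $(V,W)\to\cV$. It
therefore vanishes on a strict \'etale covering of $(V,W)$, which is a v-\'etale
covering of $\cV$.
\end{proof}

\end{document}
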